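# A short proof of the nonsingularity of random regular digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Pan proved that, for fixed $d\ge3$, the adjacency matrix of a random $d$-regular digraph on $n$ vertices is singular with probability at most $n^{-1/3+o(1)}$. We give a short elementary proof. It treats the left and right kernels modulo a prime symmetrically, so that only almost constant kernel vectors have to be counted. Sharpening two of the three lemmas improves the bound to $O(1/n)$, which is the correct order for $d=3$.

## 1. Introduction

Fix $d\ge 3$. Let $q_n$ be the probability that the adjacency matrix of a uniformly random simple $d$-regular digraph on $n$ vertices is singular over $\mathbb R$. Throughout, $n$ is sufficiently large and all constants may depend on $d$.

**Previous results.** For growing degree, nonsingularity with high probability was proved by Cook [3] and by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef [8]. For fixed degree, Huang [7] proved
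$$q_n\le n^{-\min\{1/4,\,(d-2)/(2d)\}+o(1)}.$$
He also noted that two equal rows give a lower bound of order $n^{-(d-2)}$ [7, Remark 1.4]. Mészáros [9] and Nguyen and Wood [11] obtained $q_n=o(1)$ from the distribution of cokernels. Recently He and Huang [5] proved $o(1)$ bounds for shifted adjacency matrices, using the estimates of [9] at fixed primes.

The best previous upper bound that we know of is the theorem of Nguyen and Pan [10]:
$$q_n\le n^{-1/3+\varepsilon}\qquad\text{for every fixed }\varepsilon>0.$$

Both quantitative proofs [7, 10] count kernel vectors modulo a large prime $p$. They treat equidistributed vectors by a local limit theorem in dimension $p-1$, and the remaining vectors by a large deviation analysis in four cases. To reach $p=n^{1/3-\varepsilon}$, Nguyen and Pan add a cubic correction to the local limit theorem. They also prove an inverse theorem for the characteristic function, which rests on a small-doubling theorem of Lev.

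**What is new.** Section 2 gives a complete proof of the following statement, which implies the Nguyen–Pan theorem.

**Theorem 1.** *For every fixed $d\ge3$, we have $q_n=O\big((\log n/n)^{1/3}\big)$.*

The proof uses no local limit theorem, rate function or inverse theorem, and equidistributed vectors play no special role. We write the size of the kernel as a character sum over pairs $(v,w)$. If one of the two vectors is almost constant, we sum over the other exactly. For all other pairs, Parseval's identity absorbs the sizes of the permutation orbits of $v$ and $w$. A crude switching estimate then only has to beat the *number* of orbits.

Section 3 is not needed for Theorem 1. It shows that the same scheme gives more.

**Theorem 2.** *For every fixed $d\ge3$, we have $q_n=O(1/n)$.*

For $d=3$ this matches Huang's lower bound, and confirms the order $n^{-(d-2)}$ predicted in [10]. For $d\ge4$ we do not reach the predicted order.

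**Borrowed ideas.** Counting kernel vectors modulo $p$, and the use of the AM–GM inequality in Lemma 3, are due to Huang [7]. Applying Parseval's identity to a permutation orbit, as in Lemma 1, is a device of Eberhard, Manners and Mrazović [4]; it is also an instance of Lindsey's lemma. The random swaps in Lemma 2 are a standard form of switching (compare [3, 8]). The dichotomy in Lemma 5 is a quantitative form of the classical argument about idempotent measures (compare [5, Section 2.2]).

## 2. Proof of Theorem 1

### 2.1. The model

Let $\Omega=[n]\times[d]$ and $N=dn$. Let $\sigma$ be a uniformly random permutation of $\Omega$, and define the $n\times n$ matrix $A$ by
$$A_{ii'}=\#\{j\in[d]:\sigma(i,j)\in\{i'\}\times[d]\}.$$
This is the configuration model. As in [10], we use the following standard fact [1, 2]. With probability bounded away from zero, $A$ is a $0/1$ matrix with zero diagonal, and conditioned on this event it is the adjacency matrix of a uniformly random simple $d$-regular digraph. Hence $q_n=O(\mathbb P(\det A=0))$.

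Let $p=p(n)>d$ be a prime tending to infinity, and put $K=\{v\in\mathbb F_p^n:Av=0\}$. If $\det A=0$, then $|K|\ge p$. Therefore
$$q_n=O\big(\mathbb E|K|/p\big). \tag{1}$$
Our aim is to show that $\mathbb E|K|=O(1)$.

The *orbit* $\operatorname{Orb}(x)$ of a vector or array $x$ is the set of all rearrangements of its entries. Write $M(x)=|\operatorname{Orb}(x)|$. For $v\in\mathbb F_p^n$, let $\tilde v\in\mathbb F_p^{\Omega}$ be the $n\times d$ array whose columns all equal $v$. Rearranging each column separately shows that
$$M(\tilde v)\ge M(v)^d. \tag{2}$$
The random array $X=\tilde v\circ\sigma$ is uniform on $\operatorname{Orb}(\tilde v)$, and $Av$ is its vector of row sums.

### 2.2. The symmetric decomposition

Let $\chi(a)=e^{2\pi \mathrm i a/p}$ for $a\in\mathbb F_p$. For $v,w\in\mathbb F_p^n$ put
$$B(v,w)=\mathbb E\,\chi(w\cdot Av)=\mathbb E\,\chi(\tilde w\cdot X),\qquad \rho(v,w)=\frac{M(v)M(w)}{p^n}.$$
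Both depend only on the orbits of $v$ and $w$. Replacing $\sigma$ by $\sigma^{-1}$ transposes $A$, so $B(v,w)=B(w,v)$. By orthogonality of characters,
$$\mathbb P(Av=0)=p^{-n}\sum_{w}B(v,w),\qquad\text{so}\qquad \mathbb E|K|=p^{-n}\sum_{v,w}B(v,w).$$

Fix the constants $C=2^{d^2}$ and $\eta=(50C)^{-2}$. Let $W\subset\mathbb F_p^n$ be the set of *almost constant* vectors, meaning those in which some value occurs more than $(1-\eta)n$ times. Split the double sum using
$$1=\mathbf 1_{v\in W}+\mathbf 1_{w\in W}-\mathbf 1_{v,w\in W}+\mathbf 1_{v,w\notin W}.$$
The first term contributes exactly $\mathbb E|K\cap W|$. By symmetry, so does the second. Since $|W|\le p\,2^np^{\eta n}$, the third contributes at most $p^{-n}|W|^2\le4^np^{-n/2}=o(1)$ in absolute value. Thus
$$\mathbb E|K|\le 2\,\mathbb E|K\cap W|+{\sum}'\rho(v,w)\,|B(v,w)|+o(1), \tag{3}$$
where in $\sum'$ each of $v,w$ runs over representatives of the orbits outside $W$.

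### 2.3. Three lemmas

We abbreviate $B=B(v,w)$ and $\rho=\rho(v,w)$.

**Lemma 1.** *For all $v,w$ we have $\rho|B|\le|B|^{1/3}$.*

*Proof.* For $y\in\mathbb F_p^\Omega$ let $\phi(y)=\mathbb E\,\chi(y\cdot X)$. The law of $X$ is invariant under rearrangements, so $\phi$ equals $B$ on the whole orbit of $\tilde w$. By Parseval's identity,
$$M(\tilde w)\,|B|^2\le\sum_y|\phi(y)|^2=\frac{p^{N}}{M(\tilde v)}.$$
By (2), this gives $\rho^d|B|^2\le1$. Since $|B|\le1$ and $d\ge3$,
$$\rho|B|=(\rho^d|B|^2)^{1/d}\,|B|^{1-2/d}\le|B|^{1/3}.\qquad\square$$

**Lemma 2.** *There is a constant $c_1>0$ such that $|B|\le\exp(-c_1n/p^2)$ for all $v,w\notin W$.*

*Proof.* Let $m=\lfloor\eta N/64\rfloor$. No value fills more than $(1-\eta)N$ positions of $\tilde w$. So we can greedily choose $m$ disjoint pairs of positions $(\omega_\ell,\omega'_\ell)$ with
$$b_\ell:=\tilde w(\omega_\ell)-\tilde w(\omega'_\ell)\ne0 .$$
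Put $D_\ell=X(\omega_\ell)-X(\omega'_\ell)$. Swapping the two entries of $X$ in the $\ell$th pair preserves the law of $X$ and changes $\tilde w\cdot X$ by $-b_\ell D_\ell$. Averaging over all $2^m$ sets of swaps gives
$$|B|\le\mathbb E\prod_{\ell=1}^m\left|\frac{1+\chi(-b_\ell D_\ell)}2\right|=\mathbb E\prod_{\ell=1}^m\big|\cos(\pi b_\ell D_\ell/p)\big|. \tag{4}$$
If $D_\ell\neq0$, the $\ell$th factor is at most $\cos(\pi/p)\le1-2/p^2$.

Reveal $\sigma(\omega_1),\sigma(\omega_1'),\sigma(\omega_2),\dots$ in turn. Since $v\notin W$, just before $\sigma(\omega'_\ell)$ is revealed there are at least $\eta N-2m\ge\eta N/2$ unused positions where $\tilde v$ differs from $X(\omega_\ell)$. So $D_\ell\ne0$ with conditional probability at least $\eta/2$. Hence $|B|\le(1-\eta/p^2)^m$. $\square$

**Lemma 3.** *If $d<p\le\sqrt{\eta n}$, then $\mathbb E|K\cap W|\le2$.*

*Proof.* Let $v\in W$ have majority value $a$. Fewer than $d\eta n<n$ entries of $X$ differ from $a$, so some row of $X$ has sum $da$. Thus $Av=0$ forces $a=0$. The zero vector contributes $1$. It remains to consider vectors $v$ with $s$ nonzero entries, where $1\le s<\eta n$.

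Call an array in $\operatorname{Orb}(\tilde v)$ *balanced* if all its row sums vanish, and let $Z$ be the number of balanced arrays. By (2),
$$\mathbb E|K\cap\operatorname{Orb}(v)|=\frac{M(v)\,Z}{M(\tilde v)}\le\frac{Z}{M(v)^{d-1}}. \tag{5}$$
Let $t\le ds/2$ be a nonnegative integer such that every balanced array has at most $t$ nonzero rows. The choice $t=\lfloor ds/2\rfloor$ is always valid, since a nonzero row with sum zero has at least two nonzero entries.

For $a\ne0$, let $n_a$ be the number of entries of $v$ equal to $a$. Define weights $\alpha(a)=n_a/s$ for $a\neq0$, and $\alpha(0)=1$. Their sum is $2$. Put $\Lambda=\prod_i\alpha(v_i)$. Then
$$M(v)\,\Lambda=\frac{n!}{(n-s)!\,s^s}\prod_{a\ne0}\frac{n_a^{n_a}}{n_a!}\ge\Big(\frac n{2s}\Big)^s. \tag{6}$$

Give a row $(a_1,\dots,a_d)$ the weight $\prod_j\alpha(a_j)^{(d-1)/d}$, and give an array the product of its row weights. Every balanced array has weight $\Lambda^{d-1}$. In a row with sum zero, any $d-1$ entries determine the remaining one. So by AM–GM the total weight of all rows with sum zero is
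$$\sum_{a_1+\dots+a_d=0}\ \prod_{j}\alpha(a_j)^{\frac{d-1}d}\le\frac1d\sum_{r=1}^d\ \sum_{a_1+\dots+a_d=0}\ \prod_{j\ne r}\alpha(a_j)=2^{d-1}.$$
Every balanced array vanishes outside some set of $t$ rows, and a zero row has weight $1$. Therefore
$$Z\Lambda^{d-1}\le\binom nt2^{(d-1)t}.$$
Combine this with (5), (6) and $\binom nt\le n^t/t!\le e^s(n/s)^t$. We obtain
$$\mathbb E|K\cap\operatorname{Orb}(v)|\le\binom nt2^{(d-1)t}\Big(\frac{2s}n\Big)^{(d-1)s}\le C^s\Big(\frac sn\Big)^{(d-1)s-t}. \tag{7}$$

The exponent $(d-1)s-t$ is at least $s/2$. There are at most $\binom{p+s}s\le(e(p+s)/s)^s$ orbits with $s$ nonzero entries. Together they contribute at most
$$\Big(eC\Big(\frac p{\sqrt{sn}}+\sqrt{\frac sn}\,\Big)\Big)^s\le(2eC\sqrt\eta\,)^s\le2^{-s}.$$
Summing over $s\ge1$ completes the proof. $\square$

### 2.4. Conclusion

There are at most $(n+1)^p$ orbits in $\mathbb F_p^n$. For $p\le\sqrt{\eta n}$, inequality (3) and the three lemmas give
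$$\mathbb E|K|\le4+(n+1)^{2p}\exp\Big(-\frac{c_1n}{3p^2}\Big)+o(1).$$
By Bertrand's postulate, choose a prime $p\in[R/2,R]$, where $R=\big(c_1n/(9\log n)\big)^{1/3}$. The middle term is then at most $(n+1)^{2p}n^{-3p}=o(1)$. Theorem 1 follows from (1). $\blacksquare$

## 3. Proof of Theorem 2

We keep (3) and Lemma 1, and sharpen the other two lemmas so that $p$ can be a small multiple of $n$.

**Lemma 4.** *If $d<p\le\eta n$, then $\mathbb E|K\cap W|\le2$.*

*Proof.* As in Lemma 3, consider $v$ with $s$ nonzero entries, where $1\le s<\eta n$. Call a nonzero entry $v_i$ *unmatched* if the value $-v_i$ does not occur in $v$. Let $u$ be the number of unmatched entries. Let $k$ be the number of sets $\{a,-a\}$, with $a\ne0$, that contain an entry of $v$. Since $p$ is odd,
$$k\le u+\frac{s-u}2=\frac{s+u}2\le s.$$

In a balanced array, a row containing a copy of an unmatched entry has at least three nonzero entries. So (7) holds with $t=\lfloor d(s-u)/2+du/3\rfloor$. For this choice,
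$$(d-1)s-t\ge\Big(\frac d2-1\Big)(s-u)+\Big(\frac{2d}3-1\Big)u\ge\frac{s+u}2\ge\max\Big\{k,\frac s2\Big\}.$$
Writing $s/n=\eta\cdot s/(\eta n)$, where both factors are at most $1$, we get
$$\mathbb E|K\cap\operatorname{Orb}(v)|\le C^s\eta^{s/2}\Big(\frac s{\eta n}\Big)^k.$$
There are at most $\binom pk\binom{s+2k-1}{s}\le8^sp^k/k!$ orbits with given $s$ and $k$. So the orbits with a given $s$ contribute at most
$$(8C\sqrt\eta\,)^s\sum_{k\ge0}\frac1{k!}\Big(\frac{ps}{\eta n}\Big)^k\le(8eC\sqrt\eta\,)^s\le2^{-s}.$$
Sum over $s\ge1$ and add $1$ for the zero vector. $\square$

Put $L=\binom{N+p}p$. This bounds the number of orbits both in $\mathbb F_p^\Omega$ and in $\mathbb F_p^n$.

**Lemma 5.** *There is a constant $c_2>0$, independent of $p$, such that $\rho|B|\le Le^{-c_2n}$ for all $v,w\notin W$.*

*Proof.* Let $\mu$ be the law of a uniformly random entry of $v$. For $r\in\mathbb F_p$ put
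$$\hat\mu(r)=\sum_a\mu(a)\chi(ra),\qquad g(r)=1-|\hat\mu(r)|^2.$$
If $D$ is the difference of two independent samples from $\mu$, then
$$g(r)=2\,\mathbb E\sin^2(\pi rD/p)=\tfrac12\,\mathbb E|1-\chi(rD)|^2. \tag{8}$$

*Case 1: $g(r)\ge\eta/4$ for all $r\ne0$.* We return to (4). Given the images of the earlier pairs, $(\sigma(\omega_\ell),\sigma(\omega_\ell'))$ is uniform on a subset of $\Omega^2$ that omits at most $4mN$ elements. By (8), the conditional mean of $\sin^2(\pi b_\ell D_\ell/p)$ is therefore at least
$$\frac{g(b_\ell)}2-\frac{4m}N\ge\frac\eta{16}.$$
Since $|\cos\theta|\le1-\frac12\sin^2\theta$, we get $|B|\le(1-\eta/32)^m$. Lemma 1 finishes this case.

*Case 2: $g(r_0)<\eta/4$ for some $r_0\ne0$.* By (8) and the triangle inequality in $L^2$, the function $\sqrt g$ is subadditive. By Parseval's identity, the average of $g$ over $\mathbb F_p$ is
$$1-\sum_a\mu(a)^2\ge1-\max_a\mu(a)\ge\eta.$$
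The multiples of $r_0$ cover $\mathbb F_p$, so there is a least $j\ge1$ with $g(jr_0)\ge\eta/4$. By subadditivity, $r=jr_0$ satisfies
$$\eta/4\le g(r)\le\eta. \tag{9}$$

Let $X_1,\dots,X_4$ be independent copies of $X$, and put
$$Q=\mathbb P\big(X_1+X_2-X_3\in\operatorname{Orb}(\tilde v)\big).$$
The argument of Lemma 1, with fourth powers in place of squares, gives
$$M(\tilde w)|B|^4\le\sum_y|\phi(y)|^4=p^N\,\mathbb P(X_1+X_2-X_3=X_4)=\frac{p^NQ}{M(\tilde v)}.$$
Hence $\rho^d|B|^4\le Q$ by (2). Since $\rho|B|\le\rho$ and $\rho|B|\le|B|^{1/3}$, it follows that
$$(\rho|B|)^{d+12}\le\rho^d|B|^4\le Q. \tag{10}$$

To bound $Q$, let $Y_1,Y_2,Y_3\in\mathbb F_p^\Omega$ be arrays whose entries are all independent with law $\mu$. The most likely orbit for $Y_1$ is $\operatorname{Orb}(\tilde v)$. Indeed, put $k_a=N\mu(a)$. For an orbit with multiplicities $(l_a)$ on the support of $\mu$, the ratio of its probability to that of $\operatorname{Orb}(\tilde v)$ is
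$$\prod_{a:\,k_a>0} \frac{k_a!}{l_a!}\,k_a^{\,l_a-k_a},$$
and each factor is at most $1$. So each $Y_i$ lies in $\operatorname{Orb}(\tilde v)$ with probability at least $1/L$, and conditioned on this it is uniform there. With $Y=Y_1+Y_2-Y_3$, we conclude that
$$Q\le L^3\,\mathbb P\big(Y\in\operatorname{Orb}(\tilde v)\big).$$

Let $\zeta=|\hat\mu(r)|/\hat\mu(r)$. The $N$ variables $\operatorname{Re}\big(\zeta\chi(rY(\omega))\big)$, for $\omega\in\Omega$, are independent, lie in $[-1,1]$ and have mean $|\hat\mu(r)|^3$. If $Y\in\operatorname{Orb}(\tilde v)$, their average equals $|\hat\mu(r)|$. By (9), this exceeds the mean by $|\hat\mu(r)|\,g(r)\ge\eta/8$.

Hoeffding's inequality [6] says that such an average exceeds its mean by at least $\delta$ with probability at most $e^{-\delta^2N/2}$. Thus $Q\le L^3e^{-\eta^2N/128}$, and (10) finishes this case. $\square$

*Proof of Theorem 2.* For $p\le\eta n$, inequality (3) and Lemmas 4 and 5 give
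$$\mathbb E|K|\le4+L^3e^{-c_2n}+o(1).$$
Choose a prime $p\in[\kappa n/2,\kappa n]$, where $\kappa\in(0,\eta)$ is a constant. If $\kappa$ is small enough, then
$$\log L\le p\log\frac{e(N+p)}p\le\kappa n\log\big(e(1+2d/\kappa)\big)\le \frac{c_2n}4 .$$
So $\mathbb E|K|\le4+o(1)$, and (1) gives $q_n=O(1/n)$. $\blacksquare$

Both proofs bound $\mathbb P(\det A=0)$ directly, so both theorems also hold in the configuration model.

## References

1. E. A. Bender, The asymptotic number of non-negative integer matrices with given row and column sums, *Discrete Math.* 10 (1974), 217–223.
2. B. Bollobás, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, *European J. Combin.* 1 (1980), 311–316.
3. N. A. Cook, On the singularity of adjacency matrices for random regular digraphs, *Probab. Theory Related Fields* 167 (2017); arXiv:1411.0243.
4. S. Eberhard, F. Manners and R. Mrazović, Additive triples of bijections, or the toroidal semiqueens problem, *J. Eur. Math. Soc.* 21 (2019); arXiv:1510.05987.
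5. Y. He and J. Huang, The oriented Kesten–McKay law for random regular digraphs, arXiv:2609.05297 (2026).
6. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
7. J. Huang, Invertibility of adjacency matrices for random $d$-regular graphs, *Duke Math. J.* 170 (2021), 3977–4032; arXiv:1807.06465.
8. A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef, Adjacency matrices of random digraphs: singularity and anti-concentration, *J. Math. Anal. Appl.* 445 (2017); arXiv:1511.00113.
9. A. Mészáros, The distribution of sandpile groups of random regular graphs, *Trans. Amer. Math. Soc.* 373 (2020); arXiv:1806.03736.
10. H. H. Nguyen and A. Pan, A note on the singularity probability of random directed $d$-regular graphs, arXiv:2308.06461 (2023).
11. H. H. Nguyen and M. M. Wood, Cokernels of adjacency matrices of random $r$-regular graphs, arXiv:1806.10068 (2018).
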